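# A short proof of the classification of singly atypical $\mathfrak{sl}(m|n)$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Germoni–Su classification of the finite-dimensional indecomposable $\mathfrak{sl}(m|n)$-modules that have a typical or singly atypical composition factor. The Cartan subalgebra need not act diagonally. The Lie theory is reduced to one identity, $\varphi\psi=\psi\varphi=t$, between deformed Kac and anti-Kac modules. The remaining linear algebra is settled by an induction that replaces a graph by its line graph.

## 1. The theorem

Let $\mathfrak g=\mathfrak{sl}(m|n)=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ over $\mathbb C$, with $m,n\ge1$ and $m+n\ge3$. (For $\mathfrak{sl}(1|1)$ see the end of §5.) Modules are $\mathbb Z/2$-graded and maps are even, so a highest weight carries a parity, which we suppress. The proofs apply verbatim to ungraded modules.

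Index rows and columns by $1,\dots,m,1',\dots,n'$, and put
$$e_{ij}=E_{ij'},\qquad f_{ij}=E_{j'i},\qquad h_{ij}=[e_{ij},f_{ij}]=E_{ii}+E_{j'j'}.$$
Let $\alpha_{ij}$ be the root of $e_{ij}$. The character $\chi(\operatorname{diag}(A,D))=\operatorname{tr}A$ of $\mathfrak g_0$ satisfies $\chi(h_{ij})=1$.

For a dominant weight $\lambda$, let $V(\lambda)$ be the simple $\mathfrak g_0$-module of highest weight $\lambda$. Let $K(\lambda)=U(\mathfrak g)\otimes_{U(\mathfrak g_0\oplus\mathfrak g_1)}V(\lambda)$ be the Kac module and $L(\lambda)$ its simple quotient. The *generalized Kac module* $K(\lambda,r)$ is induced in the same way from $V(\lambda)\otimes\mathbb C[t]/(t^r)$, on which $a\in\mathfrak g_0$ acts as $a+\chi(a)t$.

Let $\#\lambda$ be the number of zeros among the numbers
$$c_{ij}(\lambda)=(\lambda+\rho,\alpha_{ij})=\lambda(h_{ij})+(m-i)-(j-1).$$
The weight $\lambda$ is *typical* if $\#\lambda=0$ and *singly atypical* if $\#\lambda=1$.

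Let $\mathcal N$ be the category of finite-dimensional $\mathbb Z$-graded spaces with operators $x,y$ of degrees $+1,-1$ such that
$$x^2=y^2=0,\qquad xy+yx\ \text{ is nilpotent}.$$

A *chain* is a finite connected directed graph, with an integer degree attached to each vertex, such that:

- each arrow is an $x$-arrow, raising the degree by one, or a $y$-arrow, lowering it by one;
- each vertex meets at most one $x$-arrow and at most one $y$-arrow;
- there is no directed cycle.

Thus a chain is a line or a circle. A circle is *aperiodic* if it has no nontrivial automorphism. Fix a sense of rotation on each circle.

A line $C$ defines an object $N(C)$ of $\mathcal N$: put $\mathbb C$ at each vertex and the identity on each arrow. An aperiodic circle $C$, an integer $r\ge1$ and a scalar $c\ne0$ define $N(C,r,c)$: put $\mathbb C^r$ at each vertex, and put isomorphisms on the arrows whose monodromy around $C$ is the Jordan block $J_r(c)$.

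**Theorem.** *Let $M$ be a finite-dimensional indecomposable $\mathfrak g$-module with a composition factor $L(\lambda)$, where $\#\lambda\le1$.*

**(a)** *If $\lambda$ is typical, then $M\cong K(\lambda,r)$ for a unique $r\geq1$. All these modules are indecomposable.*

**(b)** *If $\lambda$ is singly atypical, there are distinct singly atypical weights $\lambda_i$ $(i\in\mathbb Z)$, with $\lambda_0=\lambda$, such that $K(\lambda_i)$ has length two and socle $L(\lambda_{i-1})$. The module $M$ lies in the category $\mathcal B$ of finite-dimensional modules whose composition factors are among the $L(\lambda_i)$. There is an equivalence $\Phi:\mathcal B\to\mathcal N$ with $\dim\Phi(X)_i=[X:L(\lambda_i)]$.*

**(c)** *Under $\Phi$, the indecomposables of $\mathcal B$ correspond to the objects $N(C)$ and $N(C,r,c)$. With chains taken up to isomorphism, each indecomposable occurs exactly once.*

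**(d)** *The weight modules in these lists are the typical $K(\lambda)$, the zigzags (lines in which every vertex is a source or a sink), and the squares (two directed paths of length two with common ends) with $r=1$ and $c=-1$.*

For $n=1$ the numbers $c_{i1}(\lambda)$ are distinct, so the theorem classifies all finite-dimensional $\mathfrak{sl}(m|1)$-modules.

### Previous work

The statement is not new. It contains the main results of Su [S, Theorems 3.8 and 4.9], with one necessary correction: Su's list has periodic circles where it should have Jordan blocks. Section 6 explains this and translates the theorem into Su's language. The classification, with the description of $\mathcal B$ by a quiver with relations, was obtained earlier by Germoni [G].

Su's proof imports the structure of Kac modules from [VHKT, HKV] and then analyses primitive vectors case by case. The more conceptual known route has three stages:

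1. determine the composition factors of singly atypical Kac modules [VHKT];
2. determine the quiver and relations of the block [G];
3. apply the classification of strings and bands [GP, R, BR].

The third stage is substantial by itself; see [MY] for a recent self-contained account of the companion problem $xy=yx=0$. For weight modules, the blocks are also described by the general theory of Brundan and Stroppel [BS].

### What is new

The contribution is the proof, in which each stage is replaced by a short direct argument.

1. Kac's product formula is read as a matrix factorization of $t$. This gives the length of a singly atypical Kac module at once (Lemma 1).
2. The projectives are fibre products of two induced modules. The arrows are explicit maps between them, and the relations are visible by inspection (§3).
3. One line-graph induction proves both existence and uniqueness of the decomposition into strings and bands (§4).

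We use only the PBW theorem, the representation theory of $\mathfrak g_0$, and textbook algebra. We use no character formula, no description of the centre of $U(\mathfrak g)$, no computation of extensions between simple modules, and no classification theorem beyond the Jordan form.

Several ideas are borrowed. The product formula is Kac's [K], and odd reflections are due to Serganova. Deformed Kac modules appear in [SZ], and matrix factorizations in [E]. Lemma 3 is a deformed form of the known fact that tilting modules for $\mathfrak{gl}(m|n)$ are projective [B]. The fibre products imitate Brauer tree orders [Gr]. Section 4 streamlines the reduction of Nazarova and Roiter, in the language of nets of Haiden, Katzarkov and Kontsevich [HKK, §4.2]. Everything needed from these sources is proved below.

## 2. Kac modules

### Top and socle

We have $K(\lambda)=\Lambda(\mathfrak g_{-1})\otimes V(\lambda)$. Let $E$ and $F$ be the products of all the $e_{ij}$ and of all the $f_{ij}$.

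Every nonzero submodule of $K(\lambda)$ contains a nonzero $\mathfrak g_{-1}$-invariant, and these invariants form the simple $\mathfrak g_0$-module $FV(\lambda)$. So $K(\lambda)$ has a simple socle, generated by $FV(\lambda)$. A submodule not contained in $\mathfrak g_{-1}K(\lambda)$ maps onto $K(\lambda)/\mathfrak g_{-1}K(\lambda)=V(\lambda)$, hence is everything. So $K(\lambda)$ has a simple top $L(\lambda)$, and $L(\lambda)/\mathfrak g_{-1}L(\lambda)=V(\lambda)$.

Every finite-dimensional simple module has some $V(\lambda)$ among its $\mathfrak g_1$-invariants, so it is $L(\lambda)$ for a unique $\lambda$. The same statements hold for anti-Kac modules, with $\mathfrak g_1$ and $\mathfrak g_{-1}$ exchanged.

### Deformation

Let $R=\mathbb C[[t]]$. Let $\mathcal C$ be the abelian category of $R\otimes U(\mathfrak g)$-modules that are sums of finite-dimensional simple $\mathfrak g_0$-modules under the twisted action $a\mapsto a-\chi(a)t$.

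Let $z$ be the central element of $\mathfrak g_0$ with $\chi(z)=1$. On a finite-dimensional $\mathfrak g$-module, let $t$ act as the nilpotent part of $z$. This commutes with $\mathfrak g$, because $\operatorname{ad}z$ is diagonalizable, and it commutes with all module maps. By Weyl's theorem, *finite-dimensional $\mathfrak g$-modules are the same as finite-dimensional objects of $\mathcal C$. The weight modules are those with $t=0$.*

Let $V_R(\lambda)=R\otimes V(\lambda)$, with $a\in\mathfrak g_0$ acting as $a+\chi(a)t$. Define objects of $\mathcal C$ by
$$\Delta(\lambda)=U(\mathfrak g)\otimes_{U(\mathfrak g_0\oplus\mathfrak g_1)}V_R(\lambda),\qquad 
\nabla(\lambda)=U(\mathfrak g)\otimes_{U(\mathfrak g_0\oplus\mathfrak g_{-1})}FV_R(\lambda),$$
where $FV_R(\lambda)\subset\Delta(\lambda)$. They are $R$-free of the same finite rank, and $\Delta(\lambda)/t^r\Delta(\lambda)=K(\lambda,r)$. Since $EF$ commutes with $\mathfrak g_0$, there are homomorphisms
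$$\varphi:\Delta(\lambda)\to\nabla(\lambda),\quad 1\otimes v\mapsto E\otimes Fv,\qquad\qquad 
\psi:\nabla(\lambda)\to\Delta(\lambda),\quad 1\otimes Fv\mapsto Fv.$$

### The product formula

Given a total order $\prec$ on the indices, call a vector *$\prec$-singular* if it is killed by all $E_{pq}$ with $p\prec q$. Suppose that $i$ immediately precedes $j'$ and that $v$ is $\prec$-singular. Then $e_{ij}f_{ij}v=h_{ij}v$. Moreover $f_{ij}v$ is singular for the order with $i$ and $j'$ swapped, because $f_{ij}^2=0$ and $f_{ij}$ normalizes the span of the other $E_{pq}$ with $p\prec q$.

Pass from the order $1,\dots,m,1',\dots,n'$ to the order $1',\dots,n',1,\dots,m$ by $mn$ swaps: move $m$ past $1',\dots,n'$, then move $m-1$, and so on. Start with the highest vector $v_\lambda$ of $\Delta(\lambda)$ and apply $f_{ij}$ at each swap.

We have $\alpha_{kl}(h_{ij})=\delta_{ki}-\delta_{lj}$. The swap $(i,j)$ comes after $j-1$ swaps involving $i$ and $m-i$ swaps involving $j'$. So at that moment $h_{ij}$ acts on the current vector by $t+c_{ij}(\lambda)$. Undoing the steps with the $e_{ij}$ gives
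$$EFv_\lambda=\pm\prod_{i,j}\bigl(t+c_{ij}(\lambda)\bigr)\,v_\lambda .$$
The vector $v_\lambda$ generates $\Delta(\lambda)$, and the two ranks agree. Hence, after multiplying $\varphi$ by a unit of $R$,
$$\psi\varphi=t^{\#\lambda},\qquad\varphi\psi=t^{\#\lambda}.\tag{1}$$

Write a bar for reduction modulo $t$. By our description of socles, $\operatorname{im}\bar\varphi$ is the socle of $\bar\nabla(\lambda)$ and $\operatorname{im}\bar\psi$ is the socle of $\bar\Delta(\lambda)=K(\lambda)$. Both images are therefore simple. The first is $L(\lambda)$; call the second $L(\lambda^-)$. It is the top of the anti-Kac module $\bar\nabla(\lambda)$, so $\lambda\mapsto\lambda^-$ is a permutation of the dominant weights.

**Lemma 1.** *If $\lambda$ is typical, then $\Delta(\lambda)\cong\nabla(\lambda)$ and $K(\lambda)$ is simple. If $\lambda$ is singly atypical, then $K(\lambda)$ has length two and there are exact sequences*
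$$0\to\nabla(\lambda)\xrightarrow{\psi}\Delta(\lambda)\to L(\lambda)\to0,\qquad 
0\to\Delta(\lambda)\xrightarrow{\varphi}\nabla(\lambda)\to L(\lambda^-)\to0 .$$

*Proof.* The typical case is immediate from (1). In the other case $\varphi$ and $\psi$ are injective, and $\varphi u=tw$ is equivalent to $u=\psi w$. So the kernel of $\Delta(\lambda)\to\operatorname{im}\bar\varphi$ is $\psi\nabla(\lambda)$. This gives the first sequence and shows that $K(\lambda)/\operatorname{im}\bar\psi\cong\operatorname{im}\bar\varphi$. The second sequence is symmetric. ∎

Given $\lambda_0$, define $\lambda_i$ for all $i\in\mathbb Z$ by $\lambda_{i-1}=\lambda_i^-$.

**Lemma 2.** *If $\lambda_0$ is singly atypical, then the $\lambda_i$ are singly atypical and distinct.*

*Proof.* Lift weights to the diagonal matrices of $\mathfrak{gl}(m|n)$. For an order $\prec$, let $s(p)$ be the number of primed indices before $p$ minus the number of unprimed ones. To $\prec$ and a weight $\mu$ attach
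$$a_i=\mu(E_{ii})+s(i),\qquad b_j=-\mu(E_{j'j'})+s(j')+1,\qquad \theta(u)=\frac{\prod_i(u-a_i)}{\prod_j(u-b_j)} .$$
If $i$ immediately precedes $j'$, then $a_i-b_j=\mu(h_{ij})$.

Let $\lambda$ be dominant. Run through the $mn$ swaps, starting from a singular weight vector of $K(\lambda)$. At each swap, replace the current vector $v$ by $f_{ij}v$ if this is nonzero; then all the $a$'s and $b$'s are unchanged. Otherwise keep $v$, and call the step a *stall*. At a stall $h_{ij}v=0$, so $a_i=b_j$, and both increase by one. In either case the vector is singular for the new order and $\theta$ is unchanged.

The run ends at a $\mathfrak g_0$-highest vector killed by $\mathfrak g_{-1}$, that is, at a multiple of $Fv_\lambda$. Compare the runs from $v_\lambda$ and from the highest vector of the socle, lifting $\lambda^-$ so that the final weights agree. For the standard order we obtain
$$\theta_{\lambda^-}=\theta_\lambda,\qquad \lambda-\lambda^-=\sum_{\text{stalls of the second run}}\alpha_{ij}.$$

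For a dominant weight and the standard order, the $a_i$ are distinct, the $b_j$ are distinct, and $a_i-b_j=c_{ij}(\lambda)$. So $\theta_\lambda$ has $m-\#\lambda$ zeros and $n-\#\lambda$ poles. Hence $\#\lambda^-=\#\lambda$.

If $\#\lambda=1$, the socle is proper. It then lies in $\mathfrak g_{-1}K(\lambda)$ and is killed by $F$, so there is a stall. Hence, if two of the $\lambda_i$ were equal, their lifts would differ by a nonzero multiple of the supertrace. The zeros and poles of $\theta_{\lambda_0}$ would then be stable under a nonzero translation. This is impossible, since there are $m+n-2>0$ of them. ∎

## 3. The block: proof of (a) and (b)

**Lemma 3.** *An object $P$ of $\mathcal C$ that has a finite filtration by $\Delta$'s and a finite filtration by $\nabla$'s is projective.*

*Proof.* The modules $U(\mathfrak g)\otimes_{U(\mathfrak g_0)}V_R(\mu)$ are projective in $\mathcal C$ and generate it. Let $Q$ be a direct sum of these that maps onto $P$, with kernel $X$. Both $Q$ and $P$ are free over $\Lambda(\mathfrak g_1)$. So $X$ is projective, hence injective, over this finite-dimensional Frobenius algebra.

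Any extension $0\to X\to Y\to\Delta(\mu)\to0$ in $\mathcal C$ therefore splits over $\Lambda(\mathfrak g_1)$, and $Y^{\mathfrak g_1}\to\Delta(\mu)^{\mathfrak g_1}$ is onto. By semisimplicity of the twisted action, $V_R(\mu)$ lifts to $Y^{\mathfrak g_1}$, and the lift induces a splitting. Thus $\operatorname{Ext}^1_{\mathcal C}(\Delta(\mu),X)=0$ for all $\mu$. Hence $\operatorname{Ext}^1_{\mathcal C}(P,X)=0$, and $P$ is a summand of $Q$. ∎

Fix a singly atypical $\lambda_0$, and write $\Delta_i,\nabla_i,L_i$ for the modules attached to $\lambda_i$.

**The projectives.** By Lemma 1, both $\Delta_i$ and $\nabla_{i+1}$ map onto $L_i$. Define
$$P_i=\{(u,w)\in\Delta_i\oplus\nabla_{i+1}:\ u\text{ and }w\text{ have the same image in }L_i\}.$$
The two projections give exact sequences
$$0\to\Delta_{i+1}\xrightarrow{\iota}P_i\xrightarrow{\pi}\Delta_i\to0,\qquad 
0\to\nabla_i\to P_i\to\nabla_{i+1}\to0,\tag{2}$$
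where $\iota(u)=(0,\varphi u)$. By Lemma 3, $P_i$ is projective.

By the first sequence, the top of $P_i$ contains $L_i$ and is contained in $L_i\oplus L_{i+1}$. By the second, it is contained in $L_i\oplus L_{i-1}$. So it is $L_i$. Hence the exact functor
$$\Phi(M)=\bigoplus_i\operatorname{Hom}_{\mathcal C}(P_i,M)$$
satisfies $\dim\Phi(M)_i=[M:L_i]$ for every finite-dimensional $M$.

**The block splits off.** Let $M$ be finite-dimensional, and let $M_1$ be the sum of the images of all maps $P_i\to M$. Then $M_1\in\mathcal B$. By projectivity, $M/M_1$ has no composition factor $L_i$.

Matrix transposition extends to an anti-automorphism of the associative algebra $U(\mathfrak g)$, and so defines a duality $M\mapsto M^\vee$. This duality fixes each $L(\mu)$, since the $\mathfrak g_1$-invariants of $L(\mu)^\vee$ are $(L(\mu)/\mathfrak g_{-1}L(\mu))^\vee\cong V(\mu)$.

Apply the first step to $M^\vee$ and dualize. We get a submodule $M_2\subset M$ with no composition factor $L_i$ and with $M/M_2\in\mathcal B$. Then $M=M_1\oplus M_2$. So an indecomposable module with a composition factor $L_0$ lies in $\mathcal B$.

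**The relations.** Define $x:P_{i+1}\to P_i$ and $y:P_{i-1}\to P_i$ by
$$x(u,w)=(0,\varphi u),\qquad y(u,w)=(\psi w,0).$$
By (1),
$$x^2=y^2=0,\qquad xy+yx=t.\tag{3}$$
Precomposition makes $\Phi(M)$ a graded $R$-module with operators $x,y$ of degrees $+1,-1$ satisfying (3).

The space $\Phi(\Delta_j)/t\Phi(\Delta_j)=\Phi(K(\lambda_j))$ is two-dimensional. The maps $\pi$ and $\pi\circ y$ give nonzero elements of it in different degrees. Each $\operatorname{Hom}(P_i,\Delta_j)$ is $R$-free of finite rank, so by Nakayama's lemma $\pi$ and $\pi\circ y$ form an $R$-basis of $\Phi(\Delta_j)$. Since $\iota\circ\pi=x$, the first sequence in (2) now shows that
$$\mathrm{id},\quad y,\quad x,\quad x\circ y$$
form an $R$-basis of $\Phi(P_j)$. The four corresponding words span the free graded $R$-module with operators satisfying (3) on one generator of degree $j$. So $\Phi(P_j)$ is that free module.

**The equivalence.** Fix $k\geq1$, and consider the objects of $\mathcal B$ and of $\mathcal N$ killed by $t^k$. These two abelian categories have projective generators $P_j/t^kP_j$ and $\Phi(P_j/t^kP_j)$ respectively. By the freeness just proved, $\Phi$ is fully faithful on these generators. It is also exact, and every object on either side is the cokernel of a map between finite sums of generators. So $\Phi$ is an equivalence between the two categories. Letting $k$ grow proves (b).

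**The typical case.** By Lemmas 1 and 3, $\Delta(\lambda)$ is projective. Its reduction modulo $t$ is $L(\lambda)$, so $\operatorname{End}\Delta(\lambda)=R$ by Nakayama's lemma. The same splitting and equivalence arguments apply, with the single projective $\Delta(\lambda)$ in place of the $P_i$. They identify the block of $L(\lambda)$ with the category of finite-length $R$-modules, and $K(\lambda,r)$ with $R/(t^r)$. This proves (a). ∎

## 4. Strings and bands by line graphs

We prove a more general statement than (c), because the general statement reproduces itself under induction.

A *net* consists of a set of *sites*, two finite nonempty totally ordered sets for each site (its *sides*), and a partial matching $a\leftrightarrow a^*\ne a$ on the disjoint union of all the sides. Elements of sides are called *labels*. Two labels are *opposite* if they lie on different sides of the same site.

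A *representation* $V$ of the net consists of:

- a vector space $V_s$ for each site, of finite total dimension;
- for each side of $s$, an increasing filtration $(V_{\le a})$ indexed by that side and ending in $V_s$;
- for each matched pair, an identification $\operatorname{gr}_aV=\operatorname{gr}_{a^*}V$.

Here $\operatorname{gr}_aV=V_{\le a}/V_{<a}$, with $V_{<a}=0$ for minimal $a$. Morphisms are linear maps that respect the filtrations and the identifications.

A *diagram* is a finite connected graph, with loops and double edges allowed, such that:

- each vertex carries a pair of opposite labels;
- each edge joins a label $a$ at a vertex to the label $a^*$ at a vertex;
- each matched label at each vertex is the end of exactly one edge.

A diagram is a line or a circle. It has no reflections, since $a\ne a^*$ and opposite labels differ. Call it *aperiodic* if it has no nontrivial label-preserving automorphism; every line is aperiodic. Let $\Omega$ be the disjoint union of the aperiodic diagrams, one from each isomorphism class.

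A *local system* $\mathcal L$ on $\Omega$ assigns vector spaces $\mathcal L_v$, of finite total dimension, to the vertices, and isomorphisms to the edges. It defines a representation $[\mathcal L]$. The space at $s$ is the direct sum of the $\mathcal L_v$ whose labels belong to $s$. The two filtrations are given by the labels, so that $\operatorname{gr}_a[\mathcal L]$ is the sum of the $\mathcal L_v$ with $v$ carrying $a$. The edges give the identifications.

**Proposition 4.** *For every representation $V$ of a net there is a local system $\mathcal L$ on $\Omega$, unique up to isomorphism, with $V\cong[\mathcal L]$.*

*Proof.* **Step 1: the derived net.** Its sites are the matched pairs $\{a,a^*\}$. The two sides of such a site are
$$\{(a,b): b\text{ opposite to }a\}\qquad\text{and}\qquad\{(a^*,b): b\text{ opposite to }a^*\},$$
each ordered by $b$. We match $(a,b)$ with $(b,a)$ whenever both $a$ and $b$ are matched.

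A representation $V$ gives a representation $V'$ of the derived net. Its space at $\{a,a^*\}$ is $\operatorname{gr}_aV=\operatorname{gr}_{a^*}V$, with the two filtrations induced from the opposite sides. The graded piece at $(a,b)$ is
$$\operatorname{gr}_{ab}V=\frac{V_{\le a}\cap V_{\le b}}{(V_{<a}\cap V_{\le b})+(V_{\le a}\cap V_{<b})}.$$
This is symmetric in $a$ and $b$, which provides the identifications.

**Step 2: what $V'$ remembers.** Call a pair of opposite labels *free* if neither is matched. We claim that
$$V\cong W\iff V'\cong W'\ \text{ and }\ \dim\operatorname{gr}_{ab}V=\dim\operatorname{gr}_{ab}W\text{ for all free pairs}.\tag{4}$$
Only "$\Leftarrow$" needs proof. Choose a complement $V_{ab}=V_{ba}$ to the denominator in the numerator of $\operatorname{gr}_{ab}V$. Then $V_s=\bigoplus V_{ab}$ splits both filtrations, and we identify $\operatorname{gr}_aV$ with $\bigoplus_bV_{ab}$. Do the same for $W$.

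An isomorphism $V'\to W'$ consists of filtered isomorphisms $f_a:\operatorname{gr}_aV\to\operatorname{gr}_aW$ for the matched labels, with $f_a=f_{a^*}$. It induces a well-defined isomorphism $f_{ab}=f_{ba}:V_{ab}\to W_{ab}$ for every pair that is not free. For free pairs, choose any isomorphism $f_{ab}=f_{ba}$. For unmatched $a$, put $f_a=\bigoplus_bf_{ab}$. Now define
$$f=f_a+f_b-f_{ab}\quad\text{on }V_{ab}.$$
The map $f_b-f_{ab}$ sends $V_{ab}$ into $W_{<a}$. So $f$ respects the filtration on the side of $a$ and induces $f_a$ on $\operatorname{gr}_a$. By symmetry the same holds on the side of $b$. Thus $f$ is an isomorphism of representations, which proves (4).

**Step 3: line graphs.** The diagrams without edges are the single vertices carrying a free pair. Every other diagram $\Gamma$ has a line graph $\Gamma'$, which is a diagram for the derived net:

- an edge joining $a$ at a vertex $\{a,b\}$ to $a^*$ at a vertex $\{a^*,c\}$ becomes a vertex with labels $(a,b)$ and $(a^*,c)$;
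- a vertex $\{a,b\}$ with both labels matched becomes an edge joining $(a,b)$ to $(b,a)$.

This construction is reversible. Given a diagram for the derived net, put a vertex $\{a,b\}$ on each edge joining $(a,b)$ to $(b,a)$ and at each unmatched label $(a,b)$, and turn the old vertices into edges. Both constructions preserve automorphism groups. So the line graphs of the components of $\Omega$ that have edges form the graph $\Omega'$ of the derived net.

Local systems on $\Gamma$ and on $\Gamma'$ are equivalent: assign to an edge of $\Gamma$ the spaces at its two ends, identified along it. So a local system $\mathcal L$ on $\Omega$ amounts to a local system $\mathcal L'$ on $\Omega'$ together with a space $\mathcal L_{ab}$ for each free pair. By construction,
$$[\mathcal L]'\cong[\mathcal L'],\qquad \operatorname{gr}_{ab}[\mathcal L]=\mathcal L_{ab}\ \text{ for free pairs}.$$
By (4), *the proposition for $V'$ implies the proposition for $V$.*

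**Step 4: induction.** We induct, over all nets, on $q(V)=\sum_s(\dim V_s)^2$. Since each site has two sides,
$$q(V')=\tfrac12\sum_{a\text{ matched}}(\dim\operatorname{gr}_aV)^2\le q(V).$$
If the inequality is strict, Step 3 finishes the proof.

Suppose equality holds. Then each side of each nonzero $V_s$ has exactly one label with $\operatorname{gr}_aV\neq0$, and that label is matched. The sites with $V_s\ne0$, carrying these labels, form a union $\Gamma$ of circles in which no label is repeated. So $\Gamma$ is part of $\Omega$, and $V$ is simply a local system on $\Gamma$. This gives existence.

If $[\mathcal L]\cong V$, every diagram in the support of $\mathcal L$ uses only these labels, so it covers a circle of $\Gamma$. Being aperiodic, it equals that circle. Thus $\mathcal L$ is supported on $\Gamma$, where an isomorphism of representations is the same as an isomorphism of local systems. This gives uniqueness. ∎

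The functor $\mathcal L\mapsto[\mathcal L]$ is additive and bijective on isomorphism classes, so it matches indecomposables with indecomposables. An indecomposable local system lives on a single diagram. On a line it has rank one. On a circle it is determined by its monodromy, which is a Jordan block $J_r(c)$ with $c\ne0$.

## 5. Proof of (c) and (d)

**(c)** Let $N$ be a finite-dimensional graded space with operators $x,y$ of degrees $+1,-1$ and $x^2=y^2=0$. Each $N_i$ has two filtrations,
$$xN_{i-1}\subset\ker(x|N_i)\subset N_i,\qquad yN_{i+1}\subset\ker(y|N_i)\subset N_i,$$
and the operators amount to identifications
$$N_i/\ker x= xN_i\subset N_{i+1},\qquad N_i/\ker y= yN_i\subset N_{i-1}.$$
So these spaces are exactly the representations of a net with sites $\mathbb Z$ and three labels on each side. The labels on the $x$-side mean "target of an $x$-arrow", "no $x$-arrow" and "source of an $x$-arrow", and likewise for $y$.

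The diagrams of this net are the chains and the directed cycles. On a directed cycle $xy+yx$ is invertible. On a chain all sufficiently long words in $x$ and $y$ vanish. Now (c) follows from Proposition 4.

**(d)** The weight modules are those with $t=0$. In the typical case this means $r=1$. In the atypical case it means $xy+yx=0$.

If the chain has no two consecutive arrows, then $xy=yx=0$. A vertex of degree $i$ meeting two arrows then has neighbours of degrees $i-1$ and $i+1$. So the chain is a line, namely a zigzag with one vertex in each degree of an interval.

If there are consecutive arrows $v\to v'\to w$, then one of $xy,yx$ maps $\mathcal L_v$ isomorphically onto $\mathcal L_w$. For $t$ to vanish, the other must do so too. The four arrows involved form a square, which is the whole chain. On the square, $t=0$ says exactly that the monodromy is $-1$. ∎

**The case $\mathfrak{sl}(1|1)$.** Part (a) and its proof are unchanged. Here $U(\mathfrak g)=\mathbb C\langle x,y\rangle/(x^2,y^2)$. So the atypical modules form, by definition, the category $\mathcal N$ with degrees in $\mathbb Z/2$, and the proof of (c) applies with sites $\mathbb Z/2$.

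## 6. Translation into Su's formulation

This section is not needed for the proof of the theorem.

**Primitive vectors.** Su's chains record the action on primitive vectors of elements $g_i^-\in\mathfrak g_{-1}U(\mathfrak n^-)$ and $g_i^+\in\mathfrak g_1\Lambda(\mathfrak g_1)$, where $\mathfrak n^-$ is the strictly lower triangular subalgebra. We check that ours do too.

Let $v_i$ be the highest vector of $\Delta_i$. Choose $g_i^-$ carrying the highest vector of $K(\lambda_i)$ to that of its socle, and write $g_{i+1}^-v_{i+1}=\psi w_i$. The action of $\mathfrak n^-$ on $\Delta_{i+1}=R\otimes K(\lambda_{i+1})$ does not involve $t$, and $g_i^-$ kills the highest vector of $L_i$. Hence $g_i^-w_i=0$.

The $\mathfrak g_0$-highest vector $w_i$ generates $\nabla_{i+1}$. By PBW and a comparison of $\mathfrak{gl}(m|n)$-weights, some $g_i^+$ satisfies $g_i^+w_i=\gamma_i(t)\varphi v_{i+1}$, where $\gamma_i\in R$ and $\gamma_i(0)=1$.

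Scale the map $\nabla_{i+1}\to L_i$ so that $p_i=(v_i,w_i)$ lies in $P_i$. Then $p_i$ generates $P_i$, and
$$g_i^-p_i=y(p_{i-1}),\qquad g_i^+p_i=\gamma_i(t)\,x(p_{i+1}).$$
Thus $f\mapsto f(p_i)$ embeds $\Phi(M)_i$ in $M$ as a space of primitive vectors of generalized weight $\lambda_i$. On it, $g_i^-$ acts as $y$ and $g_i^+$ acts as $\tilde x=\gamma_i(xy)x$.

The substitution $x\mapsto\tilde x$ is an automorphism of $\mathcal N$, because $\tilde xy=xy\,\gamma_i(xy)$ and the series $s\gamma_i(s)$ has a compositional inverse. It changes nothing when $t=0$. After composing $\Phi$ with it, the arrows of a chain are literally Su's operators $g^\pm$.

**Linking.** The basis $\pi,\ \pi\circ y$ of §3 shows that $K(\lambda_j,r)$ corresponds to a directed line with $2r$ vertices. Cutting a chain at its sources and sinks leaves directed lines, which are subquotients of these. Since $\Phi$ is exact, reassembling them is Su's "joining" and "merging" of subquotients of generalized Kac modules. The zigzags are his $X_{5a}$ and $X_{5b}$, and the square with $c=-1$ is his $X_4$.

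**Two adjustments.** First, Su allows periodic circles and attaches only a scalar $c$ to each circle. On the $r$-fold cover of an aperiodic circle $C$, his construction gives a local system on $C$ whose monodromy has characteristic polynomial $T^r-c$. For $r>1$ this module is decomposable, while the modules $N(C,r,c)$ are missed. Attaching $N(C,r,c)$ to that chain instead turns (c) into exactly his bijection between chains and indecomposables.

Second, Su identifies "anti-isomorphic" chains. This amounts to twisting modules by an automorphism of $\mathfrak g$. The theorem above gives the finer classification up to isomorphism.
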